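\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tA}{\tilde A}
\newcommand{\tD}{\tilde D}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\pp}{\partial_\perp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{On the exponential and finite-time decay of constraint violations in an adjusted covariant BSSN formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

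\begin{document}
\maketitle

\begin{abstract}
We construct an adjustment of the covariant BSSN (cBSSN) formulation under which constraint violations are carried along a chosen velocity field. It needs no new variables and no higher derivatives, and it is strongly hyperbolic in gauges of moving-puncture type. For a suitably diverging velocity, violations in a bounded region decay exponentially at any prescribed rate, with no boundary condition imposed on the constraints. For a velocity directed into a black hole, violations of bounded support vanish identically outside the hole after a finite time. Both estimates hold for the nonlinear equations in any space dimension $n\ge3$ under pointwise conditions on the metric. We verify these conditions for the Schwarzschild and Kerr backgrounds, including the extremal case. In the Minkowski background we correct the previously reported constraint amplification factors of the cBSSN formulation, and we show that the adjustment gives all $2n+3$ of them a negative real part at every nonzero wave number.
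\end{abstract}

\noindent{\it Keywords}: numerical relativity, constraint propagation, covariant form, energy estimate

\section{Introduction}

The interpretation of gravitational-wave signals relies on long numerical evolutions of strong gravitational fields. Most codes solve the constraint equations only at the initial time, so the fate of a constraint violation depends on how the evolution equations are written. The Baumgarte--Shapiro--Shibata--Nakamura (BSSN) formulation \cite{SN,BS} is a common choice, and Brown \cite{Brown} gave it a spatially covariant form, the cBSSN formulation.

A formulation can be changed by adding constraints to its evolution equations. The result is called an adjusted system. It is often assessed through the eigenvalues of its constraint propagation equations (CPEs) with frozen coefficients, called the constraint amplification factors (CAFs). For the BSSN formulation in flat spacetime, Yoneda and Shinkai \cite{YS} damped seven of the nine modes with a higher-derivative term. Gundlach {\it et al} \cite{Gundlach} damped all nonconstant modes of the Z4 formulation, and five of the seven nonalgebraic modes of the BSSN formulation. Owen \cite{Owen} damped all finite-wavelength modes of a first-order system. Urakawa, Tsuchiya and Yoneda \cite{UTY} proposed adjustments of the cBSSN formulation in the Minkowski, Schwarzschild and Kerr backgrounds, and reported that they lower the CAFs at selected wave vectors.

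In a curved background, CAFs do not determine whether violations decay, and fewer results have been proved. Brown {\it et al} \cite{Turducken} showed that BSSN violations inside a black hole stay inside it, by an estimate that still permits exponential growth. For generalized harmonic formulations, Hintz and Vasy \cite{HV} established constraint damping for slowly rotating Kerr--de Sitter black holes. The strongest result for the Kerr background known to us is that of Hintz \cite{Hintz}. For $|a|<M$, he constructs a damping term such that the linearized constraints have no outgoing mode $e^{st}\cC(x)$ with $\re s\ge0$, $s\ne0$, and no stationary mode below a prescribed polynomial growth in $r$.

The aim of this paper is to give an adjusted cBSSN formulation whose constraint violations provably decay, in curved backgrounds and for the nonlinear equations. In the Kerr background we obtain the following for all $|a|\le M$.
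\begin{itemize}
\item For any $\sigma>0$, there is an adjustment under which every violation decays at least as fast as $e^{-\sigma t}$ in each bounded region. In particular, there is no mode with $\re s>-\sigma$, whatever its behaviour at infinity.
\item Under a second adjustment, a violation of bounded support vanishes outside the black hole after an explicit finite time. Small constraint-violating perturbations of this kind thus evolve into exact vacuum solutions there.
\end{itemize}
In contrast to \cite{Hintz}, we change the principal part of the equations, so our results concern a different constraint operator.

We treat the violation as a fictitious viscoelastic medium that flows faster than its own speed of sound but slower than light. Several ingredients have precedents. The derivation of CPEs from the Bianchi identity and their first-order reduction follow \cite{Frittelli,Turducken}. Kov\'acs and Reall \cite{KR} gave the constraint-violating modes a cone of their own in order to obtain strong hyperbolicity, and Yao \cite{Yao} extended their proof to puncture gauges. Transport of violations along a timelike vector field also occurs in the large-damping limit in \cite{HV,Hintz}. Here we tilt the constraint cone itself, and we use the expansion of the flow as the source of damping.

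Section~\ref{sec:review} recalls the cBSSN formulation, and Section~\ref{sec:adjusted} introduces the adjusted system. Section~\ref{sec:CPE} derives its CPEs and the two decay theorems. Section~\ref{sec:examples} treats the three backgrounds, and Section~\ref{sec:summary} is a summary. Strong hyperbolicity is proved in the Appendix. We use geometric units, Latin indices run from $1$ to $n\ge3$, and all solutions are smooth.

\section{Review of covariant BSSN formulation}\label{sec:review}

We follow \cite{Brown,UTY}. Let $h_{ij}$ be a flat, time-independent reference metric, and let $\alpha$ and $\beta^i$ be the lapse and the shift. The variables $(W,\tg_{ij},K,\tA_{ij},\bar\Lambda^i)$ determine the spatial metric and the extrinsic curvature by
\begin{equation}
\gamma_{ij}=W^{-2}\tg_{ij},\qquad K_{ij}=W^{-2}\tA_{ij}+\frac1nK\gamma_{ij}.
\end{equation}
The covariant derivatives of $\gamma_{ij}$, $\tg_{ij}$ and $h_{ij}$ are $D_i$, $\tD_i$ and $\cD_i$. Indices of quantities with a tilde are moved with $\tg_{ij}$. Other indices, and norms, refer to $\gamma_{ij}$. The tensor $\Delta^i{}_{jk}$ is the connection of $\tg_{ij}$ minus that of $h_{ij}$, and $\Delta^i=\tg^{jk}\Delta^i{}_{jk}$.

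The energy momentum tensor $T_{\mu\nu}$, which may include a cosmological constant, has energy density $\rho_H$, momentum density $J_i$ and stress $S_{ij}$ with trace $S$. We assume that $\nabla^\mu T_{\mu\nu}=0$ for the evolved spacetime metric.

The constraints are
\begin{align}
\cH&=\gamma^{ij}R_{ij}+K^2-K_{ij}K^{ij}-16\pi\rho_H,\\
\cM_i&=\tD^j\tA_{ij}-nW^{-1}\tA_{ij}\tD^jW-\frac{n-1}{n}\tD_iK-8\pi J_i,\label{M}\\
\cG^i&=\bar\Lambda^i-\Delta^i,\qquad
\cS=\frac{\det\tg}{\det h}-1,\qquad \cA=\tg^{ij}\tA_{ij}.
\end{align}
Here $R_{ij}$ is the Ricci tensor with $\bar\Lambda^i$ substituted for $\Delta^i$ where the latter is differentiated, that is,
\begin{equation}
R_{ij}=\mathrm{Ric}(\gamma)_{ij}+\cZ_{ij},\qquad \cZ_{ij}=\tg_{m(i}\cD_{j)}\cG^m.\label{Ricci}
\end{equation}
With $\pp=\partial_t-\mathcal L_\beta$ and $\theta=\tD_k\beta^k$, the evolution equations are
\begin{align}
\pp W&=\frac1nW(\alpha K-\theta),\qquad
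\pp\tg_{ij}=-2\alpha\tA_{ij}-\frac2n\theta\tg_{ij},\label{evg}\\
\pp K&=-D^iD_i\alpha+\alpha\Big(\tA_{ij}\tA^{ij}+\frac1nK^2\Big)
+\frac{8\pi\alpha}{n-1}\{S+(n-2)\rho_H\},\label{evK}\\
\pp\tA_{ij}&=W^2(\alpha R_{ij}-D_iD_j\alpha-8\pi\alpha S_{ij})^\TF\nonumber\\
&\quad+\alpha(K\tA_{ij}-2\tA_{ik}\tA^k{}_j)-\frac2n\theta\tA_{ij},\label{evA}\\
\pp\bar\Lambda^i&=\tg^{jk}\cD_j\cD_k\beta^i+\frac{n-2}{n}\tD^i\theta+\frac2n\theta\Delta^i
+2\alpha\Delta^i{}_{jk}\tA^{jk}-2\tA^{ij}\tD_j\alpha\nonumber\\
&\quad-2n\alpha W^{-1}\tA^{ij}\tD_jW-\frac{2(n-1)}{n}\alpha\tD^iK-16\pi\alpha\tg^{ij}J_j,\label{evL}
\end{align}
where $\TF$ denotes the trace-free part.

We write $q=(\alpha,\beta^i,W,\tg_{ij})$. The decay theorems hold in any gauge. For the Cauchy problem we use
\begin{equation}
(\partial_t-\beta^k\cD_k)\alpha=-\mu_L\alpha^2K+f^0,\qquad
(\partial_t-\beta^k\cD_k)\beta^i=\mu_S\alpha^2W^2\bar\Lambda^i+f^i,\label{gauge}
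\end{equation}
where $\mu_L>0$, $\mu_S>0$, $f^0$ and $f^i$ are smooth functions of $(t,x,q)$. This includes $1+\log$ slicing, $\mu_L=2/\alpha$, and the integrated Gamma-driver shift.

\section{CAF and adjusted system}\label{sec:adjusted}

\subsection{CAF}

Linearize the CPEs about a background, freeze their coefficients, and replace $\partial_j$ by $\mathrm ik_j$. This gives $\partial_t\hat\cC=\mathsf M(\vec k)\hat\cC$, and the CAFs are the eigenvalues of $\mathsf M(\vec k)$. We put $k=|\vec k|$. The following observation limits what constant coefficients can achieve.

\begin{proposition}\label{prop:limit}
In the Minkowski background, let the adjusted terms be differential operators of any order, with real constant coefficients, applied to the constraints. Then there is a constant $C$ such that, for all small $k$, some CAF has real part at least $-Ck^2$.
\end{proposition}

\begin{proof}
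Every term of the linearized $\cH$ and $\cM_i$ is a spatial derivative of a dynamical variable. Hence every term that an adjustment contributes to $\partial_t\cH$ or $\partial_t\cM_i$ is a derivative of a constraint. The same holds for the unadjusted terms. Thus $\mathsf M(0)$ has $n+1$ zero rows, and zero is one of its eigenvalues.

Let $\varsigma(\vec k)$ be the sum of the eigenvalues that tend to zero with $k$. It is the trace of a contour integral of the resolvent, so it is analytic near $\vec k=0$. Since $\mathsf M(-\vec k)=\overline{\mathsf M(\vec k)}$, the function $\re\varsigma$ is even. It vanishes at the origin and is therefore $O(k^2)$. The largest real part in this group is at least the mean.
\end{proof}

A decay rate that is uniform in the wavelength thus requires something else. We will use coefficients that depend on position and carry the violation out of the region of interest.

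\subsection{Adjusted system}

Let $V^i$ be a vector field given as a smooth function of $(t,x,q)$, and let $b$, $\zeta$ and $\kappa\ge0$ be constants. We form the following combinations of constraints:
\begin{equation}
\cE=\frac12(\cH-\gamma^{ij}\cZ_{ij}),\qquad
U_i=\cM_i-\cE V_i,\qquad
N_{ij}=2V_{(i}U_{j)}+\cE V_iV_j.
\end{equation}
The adjusted system consists of \eqref{evg} and
\begin{align}
\pp K&=[\text{original terms}]+\frac{\alpha}{n-1}\{N^k{}_k+(nb+n-2)\cE\},\label{adK}\\
\pp\tA_{ij}&=[\text{original terms}]-\alpha W^2\{N_{ij}+(1-\zeta)\cZ_{ij}\}^\TF,\label{adA}\\
\pp\bar\Lambda^i&=[\text{original terms}]-\alpha V^k\cD_k\cG^i-2\alpha\cE\tg^{ij}V_j-\kappa\cG^i.\label{adL}
\end{align}
The added terms are covariant. Like the original terms, they contain at most second derivatives of $q$ and first derivatives of $(K,\tA_{ij},\bar\Lambda^i)$. The unadjusted formulation is the case
\begin{equation}
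V^i=0,\qquad b=-\frac{n-2}{n},\qquad\zeta=1,\qquad\kappa=0.\label{unadj}
\end{equation}
Except when discussing \eqref{unadj}, we take $b>0$ and $\zeta>0$. We define
\begin{equation}
\bar\zeta=\frac{n-2}{n}\zeta,\qquad c=\sqrt{b+\zeta+\bar\zeta},\qquad X^i=\alpha V^i-\beta^i.
\end{equation}
It will turn out that violations flow with the coordinate velocity $X^i$, and that they spread relative to this flow with speed at most $c$.

The system preserves $\cS=\cA=0$, and these two conditions are usually enforced in simulations. If they are left free, we use the invertible pointwise change of variables
\[
(\tg_{ij},\tA_{ij})\longmapsto\Big((1+\cS)^{-1/n}\tg_{ij},\ \tA_{ij}-\frac1n\cA\tg_{ij},\ \cS,\ \cA\Big).
\]
The first two entries satisfy the algebraic constraints identically, and they replace $\tg_{ij}$ and $\tA_{ij}$ in all the other equations. The last two are evolved by
\begin{equation}
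(\partial_t+X^k\partial_k)\cS=-\kappa\cS,\qquad(\partial_t+X^k\partial_k)\cA=-\kappa\cA.\label{alg}
\end{equation}
This again changes the equations only by terms that vanish with the constraints. In both treatments we may calculate with $\det\tg=\det h$ and $\tg^{ij}\tA_{ij}=0$.

\begin{theorem}\label{thm:hyp}
Regard the matter terms as given sources. The adjusted system with the gauge \eqref{gauge} is strongly hyperbolic, with a smooth symmetrizer, wherever
\begin{equation}
\mu_L\ne\frac{2(n-1)}{n}\mu_S,\qquad |V|+c<\min(1,\sqrt{\mu_L},\sqrt{\mu_S}).\label{hypcond}
\end{equation}
\end{theorem}

The proof is in the Appendix. The first condition already appears for the unadjusted BSSN formulation \cite{BeyerSarbach}.

\section{Constraint propagation equations of adjusted formulation}\label{sec:CPE}

\subsection{Derivation}

Let $E_{\mu\nu}=G_{\mu\nu}-8\pi T_{\mu\nu}$ for the spacetime metric built from $(\alpha,\beta^i,\gamma_{ij})$. Equations \eqref{evg} are not adjusted, so $\pp\gamma_{ij}=-2\alpha K_{ij}$ and $K_{ij}$ is the true extrinsic curvature. By the Gauss and Codazzi equations, the energy density of $E_{\mu\nu}$ is $\cE$ and its momentum density is $\cM_i$. We denote its stress by $\Pi_{ij}$.

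The metric solves the Einstein equations with the source $8\pi T_{\mu\nu}+E_{\mu\nu}$. In view of \eqref{Ricci}, equations \eqref{evK} and \eqref{evA} therefore hold identically once we add
\[
\frac{\alpha}{n-1}\{\Pi^k{}_k+(n-2)\cE\}\qquad\text{and}\qquad-\alpha W^2(\Pi_{ij}+\cZ_{ij})^\TF
\]
to their right-hand sides. Comparison with \eqref{adK} and \eqref{adA} gives
\begin{equation}
\Pi_{ij}=N_{ij}+b\,\cE\gamma_{ij}-\zeta\cZ^\TF_{ij}.\label{Pi}
\end{equation}
The normal and spatial components of $\nabla^\mu E_{\mu\nu}=0$ are
\begin{align}
\pp\cE&=-\alpha D^i\cM_i-2\cM_iD^i\alpha+\alpha K\cE+\alpha K^{ij}\Pi_{ij},\label{cpE}\\
\pp\cM_j&=-D^i(\alpha\Pi_{ij})-\cE D_j\alpha+\alpha K\cM_j.\label{cpM}
\end{align}

Next, a variation $\tilde p_{ij}$ of $\tg_{ij}$ changes $\Delta^i$ by $-\tilde p^{jk}\Delta^i{}_{jk}+\tD_j\tilde p^{ij}-\frac12\tD^i\tilde p^j{}_j$. The Lie derivative of the flat reference connection is $\cD_j\cD_k\beta^i$. Thus \eqref{evg} implies
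\[
\pp\Delta^i=\tg^{jk}\cD_j\cD_k\beta^i+\frac{n-2}{n}\tD^i\theta+\frac2n\theta\Delta^i+2\alpha\Delta^i{}_{jk}\tA^{jk}-2\tD_j(\alpha\tA^{ij}).
\]
By \eqref{M}, the right-hand side of \eqref{evL} exceeds this by $2\alpha\tg^{ij}\cM_j$. Including the terms in \eqref{adL}, we obtain
\begin{equation}
\pp\cG^i+\alpha V^k\cD_k\cG^i=2\alpha\tg^{ij}U_j-\kappa\cG^i.\label{cpG}
\end{equation}

Equations \eqref{Pi}--\eqref{cpG} and \eqref{alg} are the exact CPEs. For \eqref{unadj} with $n=3$, equations \eqref{cpE} and \eqref{cpM} reduce to equations (21) and (22) of \cite{Turducken}.

The CPEs are linear in the constraints, and the rest of this section uses nothing else about them. The results therefore apply both to solutions of the nonlinear adjusted system and to the constraints linearized about an exact solution.

\subsection{Energy inequality}

We introduce
\begin{equation}
Z_i=\frac12\tg_{ij}\cG^j,\qquad Y_{ij}=D_iZ_j,\qquad y=Y^k{}_k,\qquad\cT=\pp+\alpha V^kD_k.
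\end{equation}
On scalars, $\cT=\partial_t+X^k\partial_k$. After fixing a unit of length, we measure the violation by $e=e_1+e_2$, where
\begin{equation}
e_1=b\,\cE^2+|U|^2,\qquad e_2=\zeta Y_{ij}Y^{ij}+\bar\zeta y^2+|Z|^2+\cS^2+\cA^2.
\end{equation}
This form is equivalent to $\cH^2+|\cM|^2+|\cG|^2+|\cD\cG|^2+\cS^2+\cA^2$. We write $\|\cC(t)\|_\Omega^2=\int_\Omega e\sqrt\gamma\,d^nx$. The associated flux is
\begin{equation}
F^i=X^ie+2\alpha(b\,\cE U^i-\zeta Y^{ij}U_j-\bar\zeta yU^i).
\end{equation}
The Cauchy--Schwarz inequality gives
\[
2|U|(b|\cE|+\zeta|Y|+\bar\zeta|y|)\le2c|U|(b\,\cE^2+\zeta|Y|^2+\bar\zeta y^2)^{1/2}\le ce.
\]
Hence, for every covector $\xi_i$,
\begin{equation}
|F^i\xi_i-X^i\xi_i\,e|\le c\alpha|\xi|e.\label{flux}
\end{equation}

We say that a solution is \emph{bounded by $B$} if $q$, $\alpha^{-1}$, $W^{-1}$, $\tg^{ij}$, $V^i$ and the first and second derivatives of $q$ with respect to $(\partial_t,\cD_i)$ all have $h$-norm at most $B$. No bound on the derivatives of $V^i$ is included.

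\begin{lemma}\label{lem:energy}
For a solution bounded by $B$, the quantity $\Theta=\gamma^{-1/2}\partial_t(\gamma^{1/2}e)+D_iF^i$ satisfies
\begin{equation}
\Theta\le-\alpha(D_kV^k)e_1-2\alpha U^iU^jD_iV_j-2\cE U^j\cT V_j-(2\kappa-C|DV|)e_2+Ce,\label{energy}
\end{equation}
where $C$ depends only on $B$, $n$, $b$ and $\zeta$.
\end{lemma}

\begin{proof}
Let $\simeq$ denote equality up to terms bounded by $C\sqrt e$. The tensors $K_{ij}$, $D_kK_{ij}$ and the curvature of $\gamma_{ij}$ are bounded in terms of $B$. The difference $\cZ_{ij}-2Y_{(ij)}$ is linear in $Z_k$, with coefficients built from $q$ and $\cD q$. Commuting two derivatives, we find
\[
\zeta D^i\cZ^\TF_{ij}\simeq\zeta D^iY_{ij}+\bar\zeta D_jy.
\]
We insert $\cM_i=U_i+\cE V_i$ in \eqref{cpE} and $N_{ij}=V_i\cM_j+U_iV_j$ in \eqref{cpM}. Using $\cT U_j=\cT\cM_j-V_j\cT\cE-\cE\cT V_j$, we obtain
\begin{align}
\cT\cE&\simeq-\alpha D^iU_i-\alpha\cE D_kV^k,\label{TE}\\
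\cT U_j&\simeq\alpha(-bD_j\cE+\zeta D^iY_{ij}+\bar\zeta D_jy)
-\alpha U_jD_kV^k-\alpha U^iD_iV_j-\cE\cT V_j.\label{TU}
\end{align}
Lowering the index in \eqref{cpG} gives
\begin{equation}
\cT Z_j=\alpha U_j-\kappa Z_j+L_j{}^kZ_k,\label{TZ}
\end{equation}
where $L_j{}^k$ is built from $q$ and its first derivatives and is affine in $V^i$.

We now differentiate \eqref{TZ}. The commutator of $D_i$ with $\pp$ produces terms of the form $D(\alpha K)\,Z$. Its commutator with $\alpha V^kD_k$ produces $D_i(\alpha V^k)Y_{kj}$ and curvature terms. Therefore
\begin{equation}
\cT Y_{ij}\simeq\alpha D_iU_j-\kappa Y_{ij}+O(|DV|\sqrt{e_2}).\label{TY}
\end{equation}
Since $\cT\gamma_{ij}=-2\alpha K_{ij}$ is bounded, the equation for $y$ is the trace of \eqref{TY}.

We compute $\cT e$ from \eqref{TE}--\eqref{TY} and \eqref{alg}. The terms with derivatives of $\cE$, $U_i$, $Y_{ij}$ and $y$ add up to $-D_i(F^i-X^ie)+O(e)$. Hence
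\begin{align*}
\cT e+D_i(F^i-X^ie)\le{}&-2\alpha(D_kV^k)e_1-2\alpha U^iU^jD_iV_j-2\cE U^j\cT V_j\\
&-(2\kappa-C|DV|)e_2+Ce.
\end{align*}
To obtain $\Theta$, we add $e$ times $\gamma^{-1/2}\partial_t\gamma^{1/2}+D_iX^i=\alpha D_kV^k+O(1)$.
\end{proof}

The first term in \eqref{energy} shows that an expanding flow damps $\cE$ and $U_i$ at every wavelength. The constant $\kappa$ damps the remaining constraints. We now consider two choices of $V^i$.

\subsection{Case I: exponential decay}

A subluminal flow cannot expand rapidly everywhere. We therefore concentrate the expansion in thin layers, and let the flow carry violations away from these layers to the boundary.

Let $\Omega$ be a compact domain with smooth boundary. Choose smooth, time-independent functions $\chi$ and $\tau_1,\dots,\tau_m$ on $\Omega$. For a small length $\ell$, set
\begin{equation}
V^i=\frac{\chi\beta^i}{\alpha}+D^i\Phi,\qquad\Phi=\ell\log\sum_{I=1}^m\exp(\tau_I/\ell).\label{windI}
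\end{equation}
The function $\Phi$ smooths $\tau=\max_I\tau_I$ and satisfies $\tau\le\Phi\le\tau+\ell\log m$. The velocity is bounded independently of $\ell$, and $X^i=\alpha D^i\Phi-(1-\chi)\beta^i$.

Fix positive constants $v$, $d$ and $\delta$, and choose $b$ and $\zeta$ so that
\begin{equation}
c\le\frac v5,\qquad b\ge\frac9{10}c^2.\label{param}
\end{equation}
We call an index $I$ \emph{active} at a point if $\tau_I\ge\tau-d$ there. At each point of $[0,t_1)\times\Omega$, where $t_1\le\infty$, we require one of the following.
\begin{enumerate}
\item[(i)] Exactly one index $I$ is active, and
$\alpha|D\tau_I|^2-(1-\chi)\beta^iD_i\tau_I-c\alpha|D\tau_I|\ge\delta$.
\item[(ii)] $\chi=1$, and $v\le|D\tau_I|\le2v$ for every active index $I$.
\end{enumerate}
We also require that the flow leave the domain:
\begin{equation}
X^i\nu_i\ge c\alpha\quad\text{on }\partial\Omega,\label{outflow}
\end{equation}
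where $\nu_i$ is the outward unit normal. These conditions involve only the undifferentiated lapse, shift and metric. The boundary may have several components.

\begin{theorem}\label{thm:exp}
For each $B$ there are positive constants $\ell_0$, $\kappa_0$, $\sigma_0$ and $t_0$ with the following property. Let $\ell\le\ell_0$ and $\kappa\ge\kappa_0/\ell$. Then every solution on $[0,t_1)\times\Omega$ that is bounded by $B$ and meets the above requirements satisfies
\begin{equation}
\|\cC(t)\|_\Omega\le\exp\{-\sigma(t-t_0)\}\,\|\cC(0)\|_\Omega,\qquad\sigma=\frac{\sigma_0}{\ell}.\label{decay}
\end{equation}
The constants $\ell_0$, $\kappa_0$ and $\sigma_0$ depend only on $B,n,b,\zeta,v,d,\delta,m$ and on bounds for $\chi$, $\cD\chi$, $\cD\tau_I$ and $\cD\cD\tau_I$. The constant $t_0$ depends in addition on $\max\tau-\min\tau$.
\end{theorem}

\begin{proof}
Below, $C$ and $O(1)$ are independent of $\ell$ and $\kappa$. The numbers $p_I=\exp\{(\tau_I-\Phi)/\ell\}$ are positive and sum to one. We define
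\[
\xi_i=D_i\Phi=\sum_Ip_ID_i\tau_I,\qquad Q_{ij}=\sum_Ip_I(D_i\tau_I)(D_j\tau_I)-\xi_i\xi_j.
\]
The tensor $Q_{ij}$ is a covariance matrix, so it is positive semidefinite. Since $D_ip_I=p_I(D_i\tau_I-\xi_i)/\ell$ and $\partial_t\xi_j=0$, we have
\begin{equation}
D_iV_j=\frac1\ell Q_{ij}+O(1),\qquad\cT V_j=\frac1\ell X^iQ_{ij}+O(1).\label{DV}
\end{equation}
An inactive index has $p_I\le\exp(-d/\ell)$, so its contribution remains $O(1)$ after division by $\ell$.

We use the weight $w=\exp\{-3v^2\Phi/(c^2\ell)\}$ and claim that
\begin{equation}
\Theta+F^iD_i\log w\le\Big(C-\frac{4\sigma_0}{\ell}\Big)e,\qquad
4\sigma_0=\min\Big(\frac{3v^2\delta}{c^2},\frac{v^2}{16B}\Big).\label{claim}
\end{equation}

At a point where (i) holds, $Q_{ij}$ and $\xi_i-D_i\tau_I$ are exponentially small. Lemma~\ref{lem:energy} then gives $\Theta\le Ce$. By \eqref{flux} and (i), $F^i\xi_i\ge\{\delta-C\exp(-d/\ell)\}e$. This proves \eqref{claim} at such a point.

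At a point where (ii) holds, $X^i=\alpha\xi^i$. Write $|\xi|=cu$ and $\sum_Ip_I|D\tau_I|^2=\varrho v^2$. Then $\tr Q=\varrho v^2-c^2u^2$, and $1\le\varrho\le4$ up to an exponentially small error, which we absorb in $C$. Completing the square and using $b\ge9c^2/10$, we find
\[
-2Q_{ij}U^iU^j-2\cE Q_{ij}\xi^iU^j\le\frac12\cE^2Q_{ij}\xi^i\xi^j\le\frac59u^2(\tr Q)\,e_1.
\]
Moreover, $c^2\le v^2/25$ and $\frac59+\frac1{25}<\frac35$ imply
\[
-\Big(1-\frac59u^2\Big)\tr Q\le-\varrho v^2\Big(1-\frac35u^2\Big).
\]
By \eqref{flux}, the weight contributes
\[
F^iD_i\log w\le-\frac{3\alpha v^2}{\ell}(u^2-u)\,e.
\]
Inserting these inequalities and \eqref{DV} in \eqref{energy}, we obtain
\[
\Theta+F^iD_i\log w\le\frac{\alpha v^2}{\ell}\Big\{-\varrho\Big(1-\frac35u^2\Big)-3(u^2-u)\Big\}e_1
+\Big(\frac C\ell-2\kappa\Big)e_2+Ce.
\]
The expression in braces is affine in $\varrho$. Its values at $\varrho=1$ and $\varrho=4$ are
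\[
-\frac1{16}-\frac{12}{5}\Big(u-\frac58\Big)^2\qquad\text{and}\qquad-\frac14-\frac35\Big(u-\frac52\Big)^2,
\]
so it is at most $-1/16$. Since $\alpha\ge1/B$, the choice $2\kappa_0=C+4\sigma_0$ proves \eqref{claim}.

Now choose $\ell_0$ so that $C\le2\sigma_0/\ell_0$. By \eqref{flux} and \eqref{outflow}, $F^i\nu_i\ge0$ on $\partial\Omega$. The divergence theorem gives
\begin{equation}
\frac{d}{dt}\int_\Omega we\sqrt\gamma\,d^nx\le-2\sigma\int_\Omega we\sqrt\gamma\,d^nx.\label{lyap}
\end{equation}
Finally, $\max w/\min w\le\exp(2\sigma t_0)$ with
\[
t_0=\frac{3v^2}{2\sigma_0c^2}(\max\tau-\min\tau+\ell_0\log m).
\]
This yields \eqref{decay}.
\end{proof}

The rate $\sigma$ can be made arbitrarily large while the characteristic speeds stay bounded. No boundary values of the constraints enter the proof. Thus no boundary condition that admits a smooth solution can introduce a violation.

Persistent errors are controlled as well. If sources are added to \eqref{TE}--\eqref{TY} and \eqref{alg}, with size at most $\varepsilon$ in the norm $\|\cdot\|_\Omega$, then the argument for \eqref{lyap} adds at most $\varepsilon\exp(\sigma t_0)/\sigma$ to the right-hand side of \eqref{decay}. This bound is uniform in time.

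\subsection{Case II: vanishing in finite time}

Let $r$ be a smooth, time-independent function on the region $r\ge r_0$, such that the shells $r_0\le r\le R$ are compact. We now let the flow point towards smaller $r$ everywhere.

\begin{theorem}\label{thm:finite}
Suppose that a solution on $0\le t\le t_1$, $r\ge r_0$ satisfies
\begin{equation}
-\delta'\le X^iD_ir\pm c\alpha|Dr|\le-\delta\label{inflow}
\end{equation}
for both signs, with constants $\delta'\ge\delta>0$. If the constraints vanish for $r\ge R$ at $t=0$, then they vanish for $r\ge\max(r_0,R-\delta t)$. In particular, for $t\ge(R-r_0)/\delta$, all the Einstein equations hold exactly on $r\ge r_0$.
\end{theorem}

\begin{proof}
Fix $t$ and two radii $r_2>r_1\ge\max(r_0,R-\delta t)$. For $0\le t'\le t$, consider the shell
\[
\Omega(t')=\{r_1+\delta(t-t')\le r\le r_2+\delta'(t-t')\}.
\]
Its boundary is smooth because \eqref{inflow} implies $Dr\ne0$. The outward fluxes of $e$ through the moving inner and outer boundaries are
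\[
-\frac{F^iD_ir+\delta e}{|Dr|}\qquad\text{and}\qquad\frac{F^iD_ir+\delta'e}{|Dr|}.
\]
Both are nonnegative by \eqref{flux} and \eqref{inflow}. The shells sweep out a compact set, on which Lemma~\ref{lem:energy} gives $\Theta\le C'e$ for some constant $C'$. By Gronwall's inequality,
\[
\|\cC(t)\|_{\Omega(t)}^2\le\exp(C't)\,\|\cC(0)\|_{\Omega(0)}^2.
\]
The right-hand side is zero because $\Omega(0)$ lies in $r\ge R$. Where $e=0$, we have $\cE=\cM_i=0$, and $\Pi_{ij}=0$ by \eqref{Pi}. Hence $E_{\mu\nu}=0$ there.
\end{proof}

Neither theorem assumes that the violation is small.

\section{Examples in adjusted covariant BSSN formulation}\label{sec:examples}

\subsection{Minkowski background}

We set $\alpha=W=1$, $\beta^i=0$ and $\tg_{ij}=h_{ij}=\delta_{ij}$, and first take $V^i$ constant. The CPEs become
\begin{equation}
\begin{gathered}
\cT\cE=-\partial^iU_i,\qquad\cT Z_j=U_j-\kappa Z_j,\\
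\cT U_j=-b\,\partial_j\cE+\zeta\,\partial^i\partial_iZ_j+\bar\zeta\,\partial_j\partial^iZ_i,
\end{gathered}\label{flatCPE}
\end{equation}
together with \eqref{alg}. We split $U_j$ and $Z_j$ into components transverse and parallel to $\vec k$. The CAFs are then $s-\mathrm iV^jk_j$, where $s$ solves
\begin{equation}
(s+\kappa)^2\,(s^2+\kappa s+\zeta k^2)^{n-1}\,(s^3+\kappa s^2+c^2k^2s+\kappa bk^2)=0.\label{char}
\end{equation}

\subsubsection{Unadjusted system}

For \eqref{unadj} we have $c=1$. The original equations give the closed subsystem $\partial_t\cA=0$, $\partial_t\cS=-2\cA$ in place of \eqref{alg}, and this also contributes two zero eigenvalues. Thus
\begin{equation}
\mathrm{CAFs}=(0,0,0,\pm\mathrm ik\,(\times n)).\label{CAF0}
\end{equation}
For $n=3$, these agree with the CAFs of the BSSN formulation \cite{YS}.

The values \eqref{CAF0} differ from the real CAFs $\pm k$ and $\pm\sqrt2k$ reported in \cite{UTY}. The difference comes from the momentum CPE, for which \eqref{flatCPE} gives
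\[
\partial_t\cM_j=\frac{n-2}{2n}\partial_j\cH+\frac12\partial^i\partial_i\cG^j.
\]
The last coefficient can be checked directly. Take flat data except for $\bar\Lambda^2=\varphi(x^1)$. Then \eqref{evA} gives $\partial_t\tA_{12}=\varphi'/2$, so that $\partial_t\cM_2=\varphi''/2$. Equation (5.2) of \cite{UTY} would give $-\varphi''$. Hence the covariant form does not introduce exponentially growing constraint modes in this background.

\subsubsection{Adjusted system}

\begin{proposition}\label{prop:CAF}
If $b$, $\zeta$ and $\kappa$ are positive, there is an $\varepsilon>0$ such that all $2n+3$ CAFs have real part at most $-\varepsilon k^2/(1+k^2)$.
\end{proposition}

\begin{proof}
For $k>0$, every factor in \eqref{char} has positive coefficients, and the cubic satisfies the Routh--Hurwitz condition $\kappa c^2k^2>\kappa bk^2$. Thus all roots have negative real part.

As $k\to0$, the roots that do not tend to $-\kappa$ are
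\[
-\frac\zeta\kappa k^2+O(k^4)\qquad\text{and}\qquad\pm\mathrm i\sqrt b\,k-\frac{c^2-b}{2\kappa}k^2+O(k^3).
\]
As $k\to\infty$, the real parts tend to $-\kappa$, $-\kappa/2$, $-\kappa b/c^2$ and $-\kappa(c^2-b)/(2c^2)$. Continuity of the roots covers the remaining compact range of $k$.
\end{proof}

By Proposition~\ref{prop:limit}, the order $k^2$ is optimal for constant coefficients.

The velocity \eqref{windI} gives a uniform rate instead. Let $\Omega$ be a ball centred at the origin, let $\chi=1$, and let the $\tau_I$ be the $2n$ functions $\pm vx^i$. Then (ii) holds everywhere. As $\ell\to0$, the quantity $x^iD_i\Phi=\sum_Ip_I\tau_I$ tends uniformly to $\tau\ge v|x|/\sqrt n$. Hence \eqref{outflow} holds for small $\ell$ if, in addition to \eqref{param}, we take $c<v/\sqrt n$. Theorem~\ref{thm:exp} then gives decay in the ball at any prescribed rate.

\subsection{Schwarzschild and Kerr backgrounds}

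We set $n=3$ and use Kerr--Schild coordinates with $h_{ij}=\delta_{ij}$:
\begin{equation}
ds^2=-dt^2+\delta_{ij}dx^idx^j+z(dt+l_idx^i)^2,\qquad z=\frac{2Mr}{\Sigma},\qquad\Sigma=r^2+a^2\cos^2\vartheta.
\end{equation}
Here $(r,\vartheta)$ are the usual spheroidal coordinates, and
\[
\delta^{ij}l_il_j=1,\qquad\delta^{ij}l_i\partial_jr=1,\qquad\delta^{ij}\partial_ir\,\partial_jr=\frac{r^2+a^2}{\Sigma}.
\]
We allow $|a|\le M$, with $a=0$ the Schwarzschild case. We take $r_0=M/2$, so that the region $r\ge r_0$ contains the event horizon and its entire exterior.

The decomposition of the metric gives $\gamma_{ij}=\delta_{ij}+zl_il_j$, $\beta_i=zl_i$ and $\alpha=(1+z)^{-1/2}$. Consequently,
\begin{equation}
\frac{|\beta|}{\alpha}=z\le\frac{2M}{r},\qquad\beta^iD_ir=\frac{z}{1+z},\qquad
|Dr|^2=\frac{r^2+a^2}{\Sigma}-\frac z{1+z}.\label{KS1}
\end{equation}
In particular, for $r\ge r_0$,
\begin{equation}
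\frac15\le\frac1{1+z}\le|Dr|^2\le1+\frac{M^2}{r^2}\le5.\label{KS2}
\end{equation}

\subsubsection{Case I}

We choose $v=1/5$, any $b$ and $\zeta$ satisfying \eqref{param}, and
\[
\tau_1=-\tau_2=-\frac{3v}{2}(r-20M),\qquad d=3vM.
\]
Let $\chi(r)\in[0,1]$ vanish for $r\le10M$ and equal one for $r\ge15M$. Then \eqref{windI} becomes
\begin{equation}
V^i=\frac{\chi\beta^i}{\alpha}+\frac{3v}{2}\tanh\Big(\frac{3v(r-20M)}{2\ell}\Big)D^ir.\label{KerrI}
\end{equation}
We check the hypotheses of Theorem~\ref{thm:exp} on $\Omega_R=\{r_0\le r\le R\}$ for $R\ge21M$.

For $r\ge15M$, \eqref{KS2} gives $15/17\le|Dr|^2\le226/225$. Thus $v<|D\tau_I|<2v$, and (ii) holds.

For $r\le15M$, only $\tau_1$ is active. Here $-(1-\chi)\beta^iD_i\tau_1\ge0$ by \eqref{KS1}, and $|D\tau_1|\ge3v/(2\sqrt5)>3c$. Thus (i) holds with some $\delta>0$.

On both boundaries, $D^i\Phi$ points out of $\Omega_R$ and has norm greater than $2c$ when $\ell$ is small. The remaining part $-(1-\chi)\beta^i$ of $X^i$ points out of $\Omega_R$ at $r=r_0$ and vanishes at $r=R$. Thus \eqref{outflow} holds.

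All these bounds, and the bound $B$, are uniform in $R$. The flow is also subluminal, since
\[
|V|+c\le\frac15+\frac{3\sqrt5}{10}+\frac1{25}<1.
\]

\subsubsection{Case II}

We choose
\begin{equation}
V^i=-v\frac{D^ir}{|Dr|},\qquad c<v<1-c.\label{KerrII}
\end{equation}
By \eqref{KS2}, $\alpha|Dr|\ge1/(1+z)$. Therefore
\[
X^iD_ir+c\alpha|Dr|=-\frac z{1+z}-(v-c)\alpha|Dr|\le-\frac{z+v-c}{1+z}\le-(v-c).
\]
Thus \eqref{inflow} holds with $\delta=v-c$, for every $M$ and $|a|\le M$. A finite $\delta'$ exists because $|Dr|$ is bounded.

\subsubsection{Results}

For the nonlinear statement, we set up a Cauchy problem on $\mathbb R^3$ by filling the interior, in the spirit of \cite{Turducken}. We multiply $z$ and $V^i$ by a cutoff that equals one on a neighbourhood of $r\ge r_0$ and drops to zero just inside it. If the transition is close enough to $r_0$, then $|V|+c$ stays bounded away from one.

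We prescribe $\rho_H$, $J_i$ and $S_{ij}$ as the fixed functions given by the Einstein tensor of the filled metric. They vanish on a neighbourhood of $r\ge r_0$, which is the only region where the CPEs are used. In \eqref{gauge} we take $\mu_L=2/\alpha$ and $\mu_S=1$, and we choose $f^0(x)$ and $f^i(x)$ so that the lapse and shift of the filled metric are stationary. The filled metric is then a stationary solution of the adjusted system.

Perturbations of its data are taken smooth, with all derivatives square integrable. They are measured in $H^{N+1}$ for $q$ and in $H^N$ for the other variables, with $N$ fixed and sufficiently large.

\begin{theorem}\label{thm:Kerr}
Let $|a|\le M$.
\begin{enumerate}
\item[(a)] For every $\sigma>0$, there are $\ell$ and $\kappa$ such that, with the velocity \eqref{KerrI}, every solution of the linearized CPEs satisfies
\[
\|\cC(t)\|_{\Omega_R}\le C_R\exp(-\sigma t)\,\|\cC(0)\|_{\Omega_R}\qquad(t\ge0,\ R\ge21M),
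\]
with $C_R$ independent of the solution. In particular, there is no nonzero mode $\exp(st)\,\cC(x)$ on $r\ge r_0$ with $\re s>-\sigma$.
\item[(b)] With the velocity \eqref{KerrII}, every solution of the linearized CPEs that initially vanishes for $r\ge R$ vanishes on all of $r\ge r_0$ for $t\ge(R-r_0)/(v-c)$.
\item[(c)] In either case, fix $t_1<\infty$. Every sufficiently small perturbation of the filled data, whether or not it satisfies the constraints, has a solution of the nonlinear adjusted system on $[0,t_1]$. On this interval, its constraints obey the estimate in (a) for \eqref{KerrI}. For \eqref{KerrII} they obey (b), with $v-c$ replaced by any smaller positive number fixed in advance.
\end{enumerate}
\end{theorem}

\begin{proof}
The estimate in (a) is Theorem~\ref{thm:exp}, whose constants $\ell_0$, $\kappa_0$ and $\sigma_0$ are independent of $R$ here. Applied to the real and imaginary parts of a mode with $\re s>-\sigma$, it shows that the mode vanishes on every $\Omega_R$. Part (b) is Theorem~\ref{thm:finite}.

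For (c), the filled metric has $\mu_L\ge2>4/3=4\mu_S/3$ and $\sup(|V|+c)<1$. Thus \eqref{hypcond} holds uniformly near it.

We use the standard Cauchy stability of quasilinear systems with a smooth symmetrizer \cite[Chapter 5]{Taylor}. It applies to systems of second order in space through the pseudodifferential reduction of \cite{NOR,BeyerSarbach}. It states that data sufficiently close to those of a given solution on $[0,t_1]$, in the above norms, have a smooth solution on $[0,t_1]$ that depends continuously on the data.

By Sobolev embedding and the evolution equations, $q$ is then uniformly close to its background value, together with two space and time derivatives. In Case I we choose $B$ and $\delta$ with a margin, and the other inequalities verified above are uniformly strict. In Case II, \eqref{inflow} persists with any $\delta<v-c$. Hence Theorems~\ref{thm:exp} and~\ref{thm:finite} apply to the nonlinear solution.
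\end{proof}

The ingoing principal null rays have $dr/dt=-1$. Since $v-c$ can be taken close to one, the time in (b) can be made arbitrarily close to the time these rays need to travel from $R$ to $r_0$.

\section{Summary}\label{sec:summary}

We introduced the adjustment \eqref{adK}--\eqref{adL} of the cBSSN formulation, derived its exact CPEs for every $n\ge3$, and proved that it is strongly hyperbolic under \eqref{hypcond}.

In the Minkowski background, the unadjusted CAFs are zero or purely imaginary. With constant coefficients, the adjustment gives all CAFs a negative real part for $k\ne0$, with the optimal order at long wavelengths. With a diverging velocity, violations in a bounded region decay at any prescribed exponential rate, and no constraint-preserving boundary condition is needed. With an ingoing velocity, violations of bounded support leave the exterior of a black hole completely in finite time. The last two results hold for all Kerr black holes, including the extremal ones.

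The nonlinear estimates apply for as long as the solution exists and satisfies the stated bounds. We have not proved global existence or the well-posedness of an initial-boundary value problem. The constants have not been optimized, and \eqref{decay} allows transient growth before $t_0$. Finally, all our results concern the continuum equations, and no simulations have been performed. A numerical implementation of Case I would have to resolve the layers in which the flow expands, whose width is proportional to $\ell$.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

We prove Theorem~\ref{thm:hyp}. The argument uses the relation between the main and constraint symbols studied in \cite{Reula}, and the separation of speeds used in \cite{KR}. The two transport equations \eqref{alg} decouple in the principal part and can be omitted.

The principal coefficients depend only on the values of $q$, $V^i$, $\mu_L$ and $\mu_S$. We may therefore linearize about a constant state and drop $\kappa$, $f^0$, $f^i$ and the matter terms. Consider fields that depend on $t$ and $\omega_ix^i$, where $|\omega|=1$. A prime denotes the derivative with respect to $\omega_ix^i$, and a dot denotes $\alpha^{-1}(\partial_t-\beta^k\partial_k)$. We use an orthonormal frame, in which the index $\omega$ is longitudinal and $A,B$ are transverse. The variables
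\[
\psi_{ij}=\delta\gamma_{ij}',\quad k_{ij}=\delta K_{ij},\quad
p=\frac{\delta\alpha'}{\alpha},\quad p_i=\frac{\gamma_{ij}(\delta\beta^j)'}{\alpha},\quad
L_i=\tg_{ij}\delta\bar\Lambda^j
\]
form a vector $\mathsf u$ that obeys $\dot{\mathsf u}=P\mathsf u'$. We need a positive definite symmetrizer of $P$ that is smooth in $\omega$ and in the frozen coefficients.

\paragraph{Constraint modes.}
Define a linear map $\mathsf C\mathsf u=(\epsilon,m_i,Z_i)$ by
\[
\epsilon=-\frac12\psi_{AA},\qquad m_i=k_{\omega i}-\omega_ik_{jj}-\epsilon V_i,\qquad
2Z_i=L_i-\psi_{\omega i}+\frac1n\omega_i\psi_{jj}.
\]
This map is surjective, and the linearized constraints are $\cE=\epsilon'$, $U_i=m_i'$ and $Z_i$. Applying the CPEs to Fourier modes gives $\mathsf CP=P_1\mathsf C$, where $P_1$ is the matrix of the system
\begin{equation}
\begin{gathered}
\dot\epsilon+V_\omega\epsilon'=-m_\omega',\qquad\dot Z_i+V_\omega Z_i'=m_i',\\
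\dot m_i+V_\omega m_i'=-b\,\omega_i\epsilon'+\zeta Z_i'+\bar\zeta\omega_iZ_\omega'.
\end{gathered}
\end{equation}
The positive form $b\epsilon^2+|m|^2+\zeta|Z|^2+\bar\zeta Z_\omega^2$ is a smooth symmetrizer of $P_1$. The eigenvalues of $P_1$ are $-V_\omega$, $-V_\omega\pm\sqrt\zeta$ and $-V_\omega\pm c$. Their absolute values are at most $|V|+c$.

\paragraph{Constraint-satisfying modes.}
The kernel of $\mathsf C$ is invariant under $P$. Let $P_0$ be the restriction of $P$ to it. On this kernel,
\[
\psi_{AA}=k_{AA}=k_{\omega A}=0,\qquad L_A=\psi_{\omega A},\qquad L_\omega=\frac{n-1}{n}\psi_{\omega\omega},
\]
and all constraint terms in the evolution equations vanish. The linearized ADM equations and \eqref{gauge} split into three blocks:
\begin{gather}
\dot\psi_{AB}=-2k_{AB}',\qquad\dot k_{AB}=-\frac12\psi_{AB}',\\
\dot L_A=p_A',\qquad\dot p_A=\mu_SL_A',\\
\dot p=-\mu_Lk_{\omega\omega}',\quad\dot k_{\omega\omega}=-p',\quad
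\dot p_\omega=\mu_SL_\omega',\quad\dot L_\omega=\frac{2(n-1)}{n}(p_\omega'-k_{\omega\omega}').
\end{gather}
The first block is diagonalizable with eigenvalues $\pm1$, and the second with eigenvalues $\pm\sqrt{\mu_S}$. The third has the eigenvalues $\pm\sqrt{\mu_L}$ and $\pm\sqrt{2(n-1)\mu_S/n}$, which are distinct by \eqref{hypcond}.

The splitting into blocks is smooth in $\omega$, and the multiplicities within each block are constant. The spectral projectors $\pi$ of the blocks are therefore smooth, and $\sum\pi^{\mathsf T}\pi$ is a smooth symmetrizer of $P_0$.

\paragraph{The full symbol.}
Since $\mathsf C$ has constant rank, the splitting into $\ker\mathsf C$ and its orthogonal complement is smooth. Identifying the complement with the range of $\mathsf C$, we have
\[
P=\begin{pmatrix}P_0&P_2\\0&P_1\end{pmatrix}.
\]
By the second condition in \eqref{hypcond}, $P_0$ and $P_1$ have no common eigenvalue. The Sylvester equation $P_0\Xi-\Xi P_1=-P_2$ thus has a unique solution, which is smooth in all parameters. Then
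\[
\begin{pmatrix}1&\Xi\\0&1\end{pmatrix}^{-1}P\begin{pmatrix}1&\Xi\\0&1\end{pmatrix}
=\begin{pmatrix}P_0&0\\0&P_1\end{pmatrix}.
\]
Transforming the two symmetrizers back gives a smooth symmetrizer of $P$. It is uniformly positive on compact sets of parameters satisfying \eqref{hypcond}. This proves Theorem~\ref{thm:hyp}.

\begin{thebibliography}{99}
\bibitem{SN} Shibata M and Nakamura T 1995 Evolution of three-dimensional gravitational waves: Harmonic slicing case {\it Phys. Rev.} D {\bf 52} 5428
\bibitem{BS} Baumgarte T W and Shapiro S L 1998 Numerical integration of Einstein's field equations {\it Phys. Rev.} D {\bf 59} 024007
\bibitem{Brown} Brown J D 2009 Covariant formulations of Baumgarte, Shapiro, Shibata, and Nakamura and the standard gauge {\it Phys. Rev.} D {\bf 79} 104029
\bibitem{YS} Yoneda G and Shinkai H 2002 Advantages of a modified ADM formulation: Constraint propagation analysis of the Baumgarte--Shapiro--Shibata--Nakamura system {\it Phys. Rev.} D {\bf 66} 124003
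\bibitem{Gundlach} Gundlach C, Mart\'in-Garc\'ia J M, Calabrese G and Hinder I 2005 Constraint damping in the Z4 formulation and harmonic gauge {\it Class. Quantum Grav.} {\bf 22} 3767
\bibitem{Owen} Owen R 2007 Constraint damping in first-order evolution systems for numerical relativity arXiv:gr-qc/0703145
\bibitem{UTY} Urakawa R, Tsuchiya T and Yoneda G 2022 On the stability of covariant BSSN formulation arXiv:2206.13944
\bibitem{Turducken} Brown D, Diener P, Sarbach O, Schnetter E and Tiglio M 2008 Turduckening black holes: an analytical and computational study arXiv:0809.3533
\bibitem{HV} Hintz P and Vasy A 2018 The global non-linear stability of the Kerr--de Sitter family of black holes {\it Acta Math.} {\bf 220} 1
\bibitem{Hintz} Hintz P 2026 Constraint damping on subextremal Kerr spacetimes arXiv:2606.27658
\bibitem{Frittelli} Frittelli S 1997 Note on the propagation of the constraints in standard 3+1 general relativity {\it Phys. Rev.} D {\bf 55} 5992
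\bibitem{KR} Kov\'acs \'A D and Reall H S 2020 Well-posed formulation of Lovelock and Horndeski theories arXiv:2003.08398
\bibitem{Yao} Yao S 2026 Strong hyperbolicity of puncture-gauge formulations of gravitational theories with second order equations of motion arXiv:2611.32853
\bibitem{BeyerSarbach} Beyer H and Sarbach O 2004 Well-posedness of the Baumgarte--Shapiro--Shibata--Nakamura formulation of Einstein's field equations {\it Phys. Rev.} D {\bf 70} 104004
\bibitem{Taylor} Taylor M E 1991 {\it Pseudodifferential Operators and Nonlinear PDE} (Boston: Birkh\"auser)
\bibitem{NOR} Nagy G, Ortiz O E and Reula O A 2004 Strongly hyperbolic second order Einstein's evolution equations {\it Phys. Rev.} D {\bf 70} 044012
\bibitem{Reula} Reula O A 2004 Strongly hyperbolic systems in general relativity arXiv:gr-qc/0403007
\end{thebibliography}

\end{document}
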